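\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{col}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Large solutions of the full Navier--Stokes system]
{A short proof of convergence to equilibrium for large solutions of the full compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Huang and Wang proved that a global solution of the Navier--Stokes--Fourier system in $\R^3$ with bounded temperature and uniformly H\"older density stays away from vacuum and from zero temperature, has uniformly bounded Sobolev norms, and decays like $(1+t)^{-3/4}$. We give a short proof of this theorem. Its main step is an estimate of the viscous heating at a fixed time, obtained from Picone's inequality. The proof needs no relation between the viscosities beyond the physical one. It also shows that the H\"older bound follows from the upper bounds on the density and the temperature.
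\end{abstract}

\maketitle

\section{Introduction}

We consider a viscous, heat-conducting ideal gas in $\R^3$. Its density $\rho$, velocity $u$ and temperature $T$ solve
\begin{equation}\label{cns}
\left\{\begin{aligned}
&\pa_t\rho+\dv(\rho u)=0,\\
&\pa_t(\rho u)+\dv(\rho u\otimes u)+\na P=\dv\bS(u),\\
&\pa_t(\rho E)+\dv(\rho Eu+Pu)=\dv\bigl(\bS(u)u\bigr)+\Delta T,
\end{aligned}\right.
\end{equation}
and tend to $(1,0,1)$ at spatial infinity. Here
\[
P=\rho T,\qquad E=T+\tfrac12|u|^2,\qquad \bS(u)=\mu\bigl(\na u+(\na u)^{\top}\bigr)+\lambda(\dv u)I,
\]
with constants $\mu>0$ and $2\mu+3\lambda\ge0$. Write $\dot f=D_tf=\pa_tf+u\cdot\na f$ for the material derivative and $Q=\bS(u):\na u$ for the viscous heating. For smooth solutions the system reads
\begin{equation}\label{mat}
\dot\rho=-\rho\dv u,\qquad \rho\dot u=\dv\bS(u)-\na P,\qquad \rho\dot T+P\dv u=Q+\Delta T.
\end{equation}

Small perturbations of the equilibrium were studied by Matsumura and Nishida \cite{MN1,MN2}. They exist globally and, if initially integrable, decay in $L^2$ like $(1+t)^{-3/4}$. For general large data global existence is not known, and one studies solutions that obey some a priori bound. He, Huang and Wang \cite{HHW2}, extending their isentropic result \cite{HHW1}, obtained the same rate for large solutions. They assume that $\mu>\lambda/2$, that $T$ is bounded, and that $\rho$ is bounded in $C^\alpha$, uniformly in time. Gao, Wei and Yao \cite{GWY} took this theorem as a starting point and improved the rate for the derivatives. For related results in finite volume see \cite{ZZ,WYZ}, and for decay in a class of solutions with large energy and vacuum see \cite{DWXZ}.

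Our purpose is to give a simpler proof of \cite[Theorem 1.1]{HHW2}. The original proof follows the blow-up criteria of \cite{SWZ,WZ}. It starts from an $L^4$ estimate of $u$, which is where $\mu>\lambda/2$ enters. It then builds a chain of Lyapunov functionals, with three lemmas on the time derivative of the pressure, an $L^6$ estimate of the density, and Gronwall's inequality at each level. The lower bound for $T$ needs one more energy estimate, for $T_t$. Three observations let us avoid most of this work.

\smallskip
(1). \emph{A bounded temperature controls the heating at each fixed time.} Up to terms controlled by the dissipation, $Q$ equals $-\Delta T$. Picone's inequality therefore bounds $\|\na u\|_{L^4}^4$ \emph{linearly} by the dissipation (Lemma \ref{key}). After this, the basic estimates of Hoff \cite{Hoff1,Hoff2} close by absorption alone.

\smallskip
(2). \emph{The lower bounds need no further energy estimate.} The specific volume solves a damped linear equation along particle paths. The temperature exceeds $1/2$ everywhere at some moment of each long time interval, and the minimum principle covers the gaps.

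\smallskip
(3). \emph{Decay does not require the gradient of the density.} The effective viscous flux already controls the high frequencies of $\rho$. So we prove decay first, and afterwards obtain $\na\rho$ and $\na^2\rho$ from a single transport lemma.

\smallskip
The closest precedent for (1) that we know is the work of Feireisl, Wen and Zhu \cite{FWZ}, who removed the restriction on the viscosities from the finite-time blow-up criterion. The idea of drawing coercivity from the heating term should be credited to them. Our contribution is the fixed-time inequality of Lemma \ref{key} and the short route to uniform bounds that it gives. The remaining tools are known. Picone's inequality is classical (see \cite{AH}), the splitting of $\na u$ is that of \cite{SWZ}, and the equation for the specific volume goes back to \cite{KS} in one dimension. Fourier splitting is due to Schonbek \cite{Sch} and Wiegner \cite{Wie}. We apply it to the conserved variables as in \cite{HHW2}, where the damping of $\na\rho$ is also used.

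\medskip
We now fix the notation. Put
\[
a=\rho-1,\qquad \theta=T-1,\qquad p=P-1=a+\rho\theta=aT+\theta,\qquad \nu=2\mu+\lambda>0.
\]
We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, $[\,\cdot\,]_\alpha$ for the H\"older seminorm, and $\int$ for $\int_{\R^3}dx$. A \emph{global smooth solution} is a smooth solution on $[0,\infty)\times\R^3$ such that
\[
a,u\in C([0,\infty);H^2),\quad \theta\in C([0,\infty);H^1),\quad \na u,\,\theta\in L^2_{\rm loc}([0,\infty);H^2).
\]
No bound on these norms is assumed; their finiteness only justifies the computations. The admissibility condition of \cite{HHW2} says that the equations hold at $t=0$, so it is part of this definition. Finally, set
\[
N_0=\|a_0\|_{L^1\cap H^1}+\|u_0\|_{L^1\cap H^2}+\|\theta_0\|_{L^1\cap H^1}.
\]

\begin{thm}\label{main}
Let $(\rho,u,T)$ be a global smooth solution of \eqref{cns} with $\rho_0,T_0\ge c>0$, $a_0,u_0\in L^1\cap H^2$ and $\theta_0\in L^1\cap H^1$. Suppose that, for some $\alpha>0$ and all $t\ge0$,
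\begin{align}
&\|\rho(t)\|_\infty\le M_1,\qquad \|T(t)\|_\infty\le M_1,\label{A1}\\
&\|\rho(t)\|_{C^\alpha}\le M_2.\label{A2}
\end{align}
Then the following hold.
\begin{enumerate}
\item (Lower bounds) $\rho\ge c_1>0$ and $T\ge c_2>0$ on $[0,\infty)\times\R^3$.
\item (Uniform regularity)
\[
\sup_{t\ge0}\bigl(\|(a,u)\|_{H^2}^2+\|\theta\|_{H^1}^2\bigr)+\int_0^\infty\bigl(\|(a,\na u)\|_{H^2}^2+\|\na\theta\|_{H^1}^2\bigr)\,dt\le C_1.
\]
\item (Decay) $\|(a,u,\theta)(t)\|_{H^1}\le C_2(1+t)^{-3/4}$ for all $t\ge0$.
\end{enumerate}
The constants $c_1,c_2$ depend only on $\mu,\lambda,c,M_1,N_0$. The constant $C_2$ depends also on $\alpha,M_2$, and $C_1$ depends in addition on $\|a_0\|_{H^2}$.
\end{thm}

\begin{rmk}
This is \cite[Theorem 1.1]{HHW2} without the hypothesis $\mu>\lambda/2$, and with all dependences of the constants displayed. The statement there lists only $c$ and $\max\{M_1,M_2\}$ for the lower bounds. Its proof \cite[Corollary 2.1]{HHW2} also uses the size of the data, as ours does. The stability result \cite[Theorem 1.2]{HHW2} is deduced from this theorem by a separate perturbation argument, which we do not revisit.
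\end{rmk}

Our second result shows that \eqref{A2} can be dropped as well. It is not used in the proof of Theorem \ref{main}.

\begin{thm}\label{second}
Assume the hypotheses of Theorem \ref{main} except \eqref{A2}. Then \eqref{A2} holds with $\alpha=\frac12$ and with $M_2$ depending only on $\mu,\lambda,c,M_1,N_0$ and $\|a_0\|_{H^2}$.
\end{thm}

\section{Global dynamics of bounded solutions}

This section contains the proof of Theorem \ref{main}. Hypothesis \eqref{A2} is not used before \S\ref{sec:density}. Until then, all constants, including those in $\ls$, $\sim$ and the pointwise symbol $O(\cdot)$, depend only on $\mu,\lambda,c,M_1,N_0$. We use throughout the rules
\begin{equation}\label{rules}
\frac d{dt}\int f=\int(\dot f+f\dv u),\qquad \frac d{dt}\int\rho f=\int\rho\dot f,\qquad D_t\pa_jf=\pa_j\dot f-\pa_ju\cdot\na f.
\end{equation}
Apart from the Sobolev and Gagliardo--Nirenberg inequalities, we quote only one result. A Fourier multiplier that is smooth away from the origin and homogeneous of degree zero is bounded for $\|\cdot\|_q$, $1<q<\infty$, and for $[\,\cdot\,]_\alpha$, $0<\alpha<1$; see \cite{Stein} and \cite[Chapter 2]{BCD}.

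\subsection{The dissipation inequality and the lower bounds}

\subsubsection{The entropy estimate}
Splitting the symmetric gradient into its trace and trace-free parts, and using $2\mu+3\lambda\ge0$, we find $|\bS(u)|^2\ls Q\ls|\na u|^2$. Since $\mu+\lambda>0$, we also have
\begin{equation}\label{korn2}
\int\bS(v):\na v=\mu\|\na v\|_2^2+(\mu+\lambda)\|\dv v\|_2^2\ge\mu\|\na v\|_2^2\qquad(v\in H^1).
\end{equation}

The function $\sigma(t)=\|\dv u(t)\|_\infty$ is locally integrable, and $\rho(t)\ge c\exp(-\int_0^t\sigma)$. The temperature obeys the minimum principle
\begin{equation}\label{minp}
T(t,x)\ge b(t):=\Bigl(\inf_{\R^3}T(s)\Bigr)\exp\Bigl(-\int_s^t\sigma\Bigr),\qquad 0\le s\le t.
\end{equation}
Indeed, suppose $\inf T(s)\ge0$. Then $0\le b\le1$, and $z=b-T$ satisfies $\rho\dot z-\Delta z\le-\rho z\dv u$. Testing with $z_+\in H^1$ gives $\frac d{dt}\int\rho z_+^2\le2\sigma\int\rho z_+^2$, so $z_+=0$. The case $s=0$ shows that $T>0$, so \eqref{minp} holds for every $s$.

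\begin{lem}\label{entropy}
Let $D=\|\na u\|_2^2+\|\na\theta\|_2^2$ and
\[
\eta=\int\Bigl(\rho\ln\rho-\rho+1+\tfrac12\rho|u|^2+\rho(T-1-\ln T)\Bigr).
\]
Then $D\ls-\eta'$ and
\begin{equation}\label{zero}
\|(a,p,\sqrt\rho\,u,\sqrt\rho\,\theta)\|_2^2\ls\eta\ls1,\qquad \|(a,p)\|_3\ls1.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{mat} and \eqref{rules}, the density, kinetic and thermal parts of $\eta$ have the derivatives
\[
-\int a\dv u,\qquad \int(p\dv u-Q),\qquad \int\Bigl(Q-\rho\theta\dv u-\frac QT-\frac{|\na T|^2}{T^2}\Bigr).
\]
As $p=a+\rho\theta$, their sum is $-\int(Q/T+|\na T|^2/T^2)$. Hence $D\ls-\eta'$ by \eqref{A1} and \eqref{korn2}. Taylor's formula gives the lower bound for $\eta$, because $\rho,T\le M_1$. It also gives $\eta(0)\ls1$, because $\rho_0,T_0\ge c$. The $L^3$ bound follows by interpolation with \eqref{A1}.
\end{proof}

\subsubsection{The viscous heating at a fixed time}
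Let $\cL=\dv\bS=\mu\Delta+(\mu+\lambda)\na\dv$. This operator is elliptic, and $\na u=\na\cL^{-1}\dv\bS(u)$. Therefore
\begin{equation}\label{korn4}
\|\na u\|_4^4\ls\|\bS(u)\|_4^4\ls\int Q^2.
\end{equation}
Since $\cL u=\rho\dot u+\na p$, we may write
\[
\na u=V+W,\qquad V=\na\cL^{-1}(\rho\dot u),\qquad W=\nu^{-1}\na^2\Delta^{-1}p.
\]
The effective viscous flux is $G=\nu\dv u-p=\nu\tr V$. For $j\ge0$ and $1<q<\infty$,
\begin{equation}\label{ell}
\|\na^{j+1}(V,G)\|_q\ls\|\na^j(\rho\dot u)\|_q,\qquad \|\na^jW\|_q\ls\|\na^jp\|_q.
\end{equation}
We measure the dissipation by
\[
Z=\bigl(D+\|\sqrt\rho\,\dot u\|_2^2+\|\sqrt\rho\,\dot\theta\|_2^2\bigr)^{1/2},\qquad Y=\bigl(Z^2+\|\na\dot u\|_2^2\bigr)^{1/2}.
\]
The next lemma is the main step of the paper.

\begin{lem}\label{key}
For almost every $t$,
\[
\|\na u\|_4^2+\|\na\theta\|_4^2+\|\na^2\theta\|_2\ls Z.
\]
\end{lem}

\begin{proof}
For $\varphi\in H^1$, an integration by parts gives Picone's inequality
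\[
\int\frac{-\Delta T}{1+T}\,\varphi^2=\int\Bigl(2\na\varphi\cdot\frac{\varphi\na T}{1+T}-\Bigl|\frac{\varphi\na T}{1+T}\Bigr|^2\Bigr)\le\|\na\varphi\|_2^2.
\]
By \eqref{mat}, $-\Delta T=Q-f$, where $f=\rho\dot\theta+P\dv u$ satisfies $\|f\|_2\ls Z$. Since $Q\ge0$ and $1\le1+T\le1+M_1$, it follows that
\[
\int Q\varphi^2\ls\|\na\varphi\|_2^2+Z\|\varphi\|_4^2.
\]
Take for $\varphi$ the entries of $V$. As $\|\na V\|_2\ls Z$ by \eqref{ell}, we get
\[
\int Q|V|^2\ls Z^2+Z\|V\|_4^2.
\]
For $W$ we use $p^2=p(\nu\dv u-G)$, together with \eqref{zero} and \eqref{ell}:
\[
\|W\|_4^2\ls\|p^2\|_2\ls\|p\|_\infty\|\dv u\|_2+\|p\|_3\|G\|_6\ls Z.
\]
In particular $\|V\|_4^2\ls\|\na u\|_4^2+Z$. Now \eqref{korn4} and $Q\ls|V|^2+|W|^2$ give
\[
\|\na u\|_4^4\ls\int Q|V|^2+\|Q\|_2\|W\|_4^2\ls Z^2+Z\|\na u\|_4^2.
\]
Thus $\|\na u\|_4^2\ls Z$. Finally, $\|\na^2\theta\|_2=\|Q-f\|_2\ls Z$ and $\|\na\theta\|_4^2\ls\|\theta\|_\infty\|\na^2\theta\|_2\ls Z$.
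\end{proof}

Combining the lemma with \eqref{ell} and $\|\rho\dot u\|_6\ls\|\na\dot u\|_2$, we obtain
\begin{equation}\label{emb}
\|\na(V,G,\theta)\|_2+\|(V,G,\theta)\|_{W^{1,6}}\ls Y.
\end{equation}
Recall that the $W^{1,6}$ norm controls both $\|\cdot\|_\infty$ and $[\,\cdot\,]_{1/2}$.

\subsubsection{The dissipation inequality}

\begin{prop}\label{diss}
There are a constant $\kappa>0$ and a functional $X\sim\eta+D+\|\sqrt\rho\,\dot u\|_2^2$ such that
\begin{equation}\label{lyap}
X'+\kappa Y^2\le0.
\end{equation}
Consequently,
\begin{equation}\label{bound}
\sup_{t\ge0}X+\int_0^\infty Y^2\,dt\ls1.
\end{equation}
\end{prop}

\begin{proof}
Put $R=|\na u|+|\na u|^2+|\na\theta|^2+\rho|\dot\theta|$. By Lemma \ref{key}, $\|R\|_2\ls Z$. By \eqref{mat} and \eqref{rules},
\begin{equation}\label{comm}
\dot p=\rho\dot\theta-P\dv u=O(R),\qquad D_t\na u=\na\dot u+O(R).
\end{equation}

{\it Step 1: The first derivatives.} Let
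\[
F=\tfrac12|\na\theta|^2+(1+M_1-T)Q-p\dv u.
\]
Since $Q$ is a quadratic form in $\na u$, \eqref{rules} and \eqref{comm} give
\[
\dot F+F\dv u=\na\theta\cdot\na\dot\theta-Q\dot\theta-p\dv\dot u+O\bigl(|\na u|(R+|\na\dot u|)\bigr).
\]
By the temperature and momentum equations, the main terms are
\begin{align*}
\na\theta\cdot\na\dot\theta-Q\dot\theta&=\dv(\dot\theta\na\theta)-\rho\dot\theta^2-\rho T\dot\theta\dv u,\\
-p\dv\dot u&=\dv\bigl(\bS(u)\dot u-p\dot u\bigr)-\rho|\dot u|^2-\bS(u):\na\dot u.
\end{align*}
The last term of each line is again $O(|\na u|(R+|\na\dot u|))$. We integrate, add $D$ to both sides, and use $D\le D^{1/2}Y$. This gives
\begin{equation}\label{H1}
\frac d{dt}\int F+Z^2\le CD^{1/2}Y.
\end{equation}

{\it Step 2: The acceleration.} With $\Sigma=\bS(u)-pI$, the momentum equation is $\rho\dot u_i=\pa_j\Sigma_{ij}$, where repeated indices are summed. Applying the operator $D_t+\dv u$ and using \eqref{rules}, we find
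\[
\rho D_t\dot u_i=\pa_j\bigl(\dot\Sigma_{ij}+\Sigma_{ij}\dv u-\Sigma_{ik}\pa_ku_j\bigr).
\]
By \eqref{comm}, the bracket equals $\bS(\dot u)_{ij}+O(R)$. We multiply by $\dot u_i$ and integrate. By \eqref{korn2} and Young's inequality,
\begin{equation}\label{H2}
\frac d{dt}\|\sqrt\rho\,\dot u\|_2^2+\mu\|\na\dot u\|_2^2\le C\|R\|_2^2\le CZ^2.
\end{equation}

{\it Step 3: Absorption.} Add $\delta$ times \eqref{H2} to \eqref{H1}, with $\delta>0$ small. For some $\kappa>0$,
\[
\frac d{dt}\Bigl(\int F+\delta\|\sqrt\rho\,\dot u\|_2^2\Bigr)+2\kappa Y^2\le CD^{1/2}Y\le\kappa Y^2+CD.
\]
By Lemma \ref{entropy}, $X=A\eta+\int F+\delta\|\sqrt\rho\,\dot u\|_2^2$ satisfies \eqref{lyap} if $A$ is large. Moreover $\int(F+p\dv u)\sim D$ by \eqref{korn2}, while $|\int p\dv u|\ls(\eta D)^{1/2}$. So $X$ has the stated size for large $A$. Finally, $\rho_0\dot u(0)=\cL u_0-\na(\rho_0T_0)$ and $\rho_0\ge c$ give $X(0)\ls1$, and \eqref{bound} follows.
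\end{proof}

\subsubsection{The lower bounds}

\begin{col}\label{lower}
There are constants $c_1,c_2>0$ such that $\rho\ge c_1$ and $T\ge c_2$.
\end{col}

\begin{proof}
Since $\nu\dv u=G+\rho T-1$, the specific volume $\tau=1/\rho$ solves
\[
\nu\dot\tau+(1-G)\tau=T.
\]
By \eqref{emb}, $\|G\|_\infty\le\frac12+CY^2$. Hence, by \eqref{bound}, $\int_s^t(1-G)\ge\frac12(t-s)-C$ along every particle path. Solving the equation gives
\[
\tau\ls c^{-1}+M_1\int_0^te^{-(t-s)/(2\nu)}\,ds\ls1.
\]

Next, \eqref{emb} and \eqref{bound} give $\int_0^\infty\|\theta\|_\infty^2\,dt\ls1$. So there is $\ell\ls1$ such that every time interval of length $\ell$ contains a moment at which $\|\theta\|_\infty\le\frac12$. Given $t$, we can therefore choose $s\ge0$ with $0\le t-s\le\ell$ and $\inf T(s)\ge\min\{c,\frac12\}$; if $t\le\ell$ we take $s=0$. Since $\sigma\ls1+\|G\|_\infty\ls1+Y^2$, we have $\int_s^t\sigma\ls1$. The bound for $T$ now follows from \eqref{minp}.
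\end{proof}

By Taylor's formula, we have from now on
\begin{equation}\label{equiv}
X\sim\|a\|_2^2+\|(u,\theta)\|_{H^1}^2+\|\sqrt\rho\,\dot u\|_2^2.
\end{equation}

\subsection{Fourier splitting and the rate of decay}

\begin{lem}\label{split}
For almost every $t$ and all $0<r\le1$,
\[
X(t)\ls r^3\Bigl(1+r\int_0^tX\,ds\Bigr)^2+r^{-2}Y(t)^2.
\]
\end{lem}

\begin{proof}
Let $k=\frac12\rho|u|^2$, $m=\rho u$ and $w=\rho\theta+k$. In the conserved variables $U=(a,m,w)$, system \eqref{cns} becomes
\[
\left\{\begin{aligned}
&a_t+\dv m=0,\\
&m_t+\na(a+w)-\cL m=\na k-\dv(\rho u\otimes u)-\cL(au),\\
&w_t+\dv m-\Delta w=\dv\bigl(\bS(u)u-wu-\rho\theta u\bigr)-\Delta(a\theta+k).
\end{aligned}\right.
\]
On the left, the first-order part has a skew-Hermitian symbol, and the second-order part has a nonnegative symmetric symbol. Hence the linear evolution does not increase $|\widehat U(\xi)|$. Each term on the right is a first or second derivative of a function whose $L^1$ norm is $\ls X+X^{3/2}\ls X$. Since $\|U(0)\|_1\ls1$, Duhamel's formula gives
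\begin{equation}\label{low}
|\widehat U(t,\xi)|\ls1+|\xi|\int_0^tX\,ds\qquad(|\xi|\le1).
\end{equation}

Now let $\Psi=(G,u,\theta)$. Since $a=\nu\dv u-G-\rho\theta$, \eqref{equiv} gives $X\ls\|\Psi\|_2^2+Y^2$. The frequencies $|\xi|>r$ contribute at most $r^{-2}\|\na\Psi\|_2^2\ls r^{-2}Y^2$ to $\|\Psi\|_2^2$. For $|\xi|\le r$ we write
\[
\Psi=(-a-w,\,m,\,w)+(\nu\dv u+k,\,-au,\,-a\theta-k).
\]
The first vector is estimated by \eqref{low}. The $L^2$ norm of the second is
\[
\ls\|\na u\|_2+\|(a,u)\|_3\|(u,\theta)\|_6\ls Y.
\]
Adding these contributions proves the lemma.
\end{proof}

\begin{prop}\label{decay}
For all $t\ge0$,
\[
X(t)+\int_t^\infty Y^2\,ds\ls(1+t)^{-3/2}.
\]
\end{prop}

\begin{proof}
By \eqref{lyap} and Lemma \ref{split}, there is a constant $\beta>0$ such that
\[
X'+\beta r^2X\le Cr^5\Bigl(1+r\int_0^tX\,ds\Bigr)^2\qquad(0<r\le1).
\]
Choose $t_0=2/\beta$ and $r^2=t_0/(t_0+t)$. Then
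\[
\frac d{dt}\bigl[(t_0+t)^2X\bigr]\le C(1+t)^{-1/2}\Bigl(1+(1+t)^{-1/2}\int_0^tX\,ds\Bigr)^2.
\]
Inserting $X\ls1$ on the right and integrating gives $X\ls(1+t)^{-1/2}$. With this bound the large bracket is bounded, and a second integration gives $X\ls(1+t)^{-3/2}$. The estimate for $Y$ follows from \eqref{lyap}.
\end{proof}

\subsection{The derivatives of the density}\label{sec:density}
Differentiate $\dot a=-\rho\dv u$ once and twice, and substitute $\nu\na\dv u=\na G+T\na a+\rho\na\theta$. For $j=1,2$ we obtain
\begin{equation}\label{grad}
\bigl|\nu D_t\na^ja+P\,\na^ja\bigr|\ls|\na u||\na^ja|+g_j,
\end{equation}
where
\[
g_1=|\na G|+|\na\theta|,\qquad g_2=|\na^2G|+|\na^2\theta|+|\na a|\bigl(|\na^2u|+|\na\theta|\bigr).
\]
These transport equations are damped, because $P/\nu\ge2\gamma$ with $\gamma=c_1c_2/(2\nu)$. The next lemma is the only place where \eqref{A2} is used. In the rest of this section constants may depend also on $\alpha$ and $M_2$.

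\begin{lem}\label{transport}
For $j=1,2$ and $2\le q\le6$,
\[
\|\na^ja(t)\|_q\ls e^{-\gamma t}\|\na^ja_0\|_q+\int_0^te^{-\gamma(t-s)}\|g_j(s)\|_q\,ds.
\]
\end{lem}

\begin{proof}
We may assume $\alpha\le\frac12$. By \eqref{A1}, \eqref{A2} and \eqref{emb},
\[
[\na u]_\alpha\ls[V]_\alpha+[p]_\alpha\ls[V]_\alpha+[\rho]_\alpha+[\theta]_\alpha\ls1+Y.
\]
Comparing $\na u$ with its mean over a ball of radius $r\le1$, we get
\[
\|\na u\|_\infty\ls r^\alpha[\na u]_\alpha+r^{-3/2}\|\na u\|_2\ls r^\alpha+r^{-3/2}Y.
\]
Thus $\|\na u\|_\infty\le\eps+C_\eps Y^2$ for every $\eps>0$. With $\eps$ small, \eqref{grad} yields
\[
D_t|\na^ja|\le(-\gamma+CY^2)|\na^ja|+Cg_j.
\]
We integrate along the flow $\Phi_t$ of $u$ and use \eqref{bound}:
\[
|\na^ja(t,\Phi_t(x))|\ls e^{-\gamma t}|\na^ja_0(x)|+\int_0^te^{-\gamma(t-s)}g_j(s,\Phi_s(x))\,ds.
\]
The Jacobian of $\Phi_t$ is $\rho_0(x)/\rho(t,\Phi_t(x))\sim1$. Taking $L^q$ norms finishes the proof.
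\end{proof}

\subsection{Proof of Theorem \ref{main}}
Part (1) is Corollary \ref{lower}. By \eqref{emb} and Lemma \ref{transport},
\begin{equation}\label{na}
\|\na a(t)\|_q\ls e^{-\gamma t}\|\na a_0\|_q+\int_0^te^{-\gamma(t-s)}Y(s)\,ds\qquad(2\le q\le6).
\end{equation}
Take $q=2$ and cut the integral at $t/2$. By the Cauchy--Schwarz inequality and Proposition \ref{decay},
\[
\|\na a(t)\|_2\ls e^{-\gamma t/2}+\Bigl(\int_{t/2}^\infty Y^2\,ds\Bigr)^{1/2}\ls(1+t)^{-3/4}.
\]
Together with Proposition \ref{decay} and \eqref{equiv}, this proves part (3).

For part (2), let the constants depend also on $\|a_0\|_{H^2}$. Convolution with $e^{-\gamma t}$ maps $L^2(0,\infty)$ into $L^2\cap L^\infty(0,\infty)$. So \eqref{na} bounds $\|\na a\|_q$ in $L^2\cap L^\infty(0,\infty)$ for $2\le q\le6$. By \eqref{ell} and \eqref{emb},
\[
\|\na^2(V,G)\|_2\ls(1+\|\na a\|_3)\|\na\dot u\|_2\ls Y,\qquad \|\na^2u\|_6\ls Y+\|\na a\|_6.
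\]
It follows that
\[
\|g_2\|_2\ls Y+\|\na a\|_3\bigl(\|\na^2u\|_6+\|\na\theta\|_6\bigr)\ls Y+\|\na a\|_6.
\]
The right side is bounded in $L^2(0,\infty)$, so Lemma \ref{transport} bounds $\|\na^2a\|_2$ in $L^2\cap L^\infty(0,\infty)$. Finally, \eqref{ell} and Lemma \ref{key} give
\[
\|\na^2u\|_2\ls X^{1/2}+\|\na a\|_2\ls(1+t)^{-3/4},\qquad \|\na^3u\|_2+\|\na^2\theta\|_2\ls Y+\|\na^2a\|_2.
\]
The remaining terms of part (2) are covered by part (3), since $(1+t)^{-3/4}\in L^2(0,\infty)$. \qed

\section{Propagation of the H\"older bound}

We now drop \eqref{A2}. Everything before Lemma \ref{transport} remains valid. The decay already proved gives enough integrability in time for a logarithmic argument of Beale--Kato--Majda type \cite{BKM} to be uniform on $[0,\infty)$.

\begin{proof}[Proof of Theorem \ref{second}]
By Proposition \ref{decay}, $\int_{2^n}^{2^{n+1}}Y\,dt\ls2^{n/2}\,2^{-3n/4}$ for $n\ge0$. Hence $\int_0^\infty Y\,dt\ls1$. The continuity equation can be written as
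\[
\nu\dot a+Pa=-\rho(G+\theta).
\]
Integrating along the flow and using \eqref{emb}, we get
\[
\|a(t)\|_q\ls e^{-2\gamma t}+\int_0^te^{-2\gamma(t-s)}Y(s)\,ds\qquad(q=6,\infty).
\]
Therefore $h=Y+\|p\|_6+\|p\|_\infty$ satisfies $\int_0^\infty h\,dt\ls1$.

Let $y=(\int\rho|\na a|^6)^{1/6}\sim\|\na a\|_6$. From \eqref{grad}, \eqref{rules} and \eqref{emb},
\begin{equation}\label{y}
y'+2\gamma y\le C\|\na u\|_\infty\,y+CY.
\end{equation}
The operator $\na^2\Delta^{-1}$ is $\frac13I$ plus a principal-value convolution. Its kernel is homogeneous of degree $-3$ and has mean zero on spheres. Cutting the kernel at the radii $r\le1$ and $1$ gives
\[
\|W\|_\infty\ls r^{1/2}[p]_{1/2}+(1+|\ln r|)\|p\|_\infty+\|p\|_6.
\]
Here $[p]_{1/2}\ls\|\na p\|_6\ls y+Y$. Take $r^{1/2}=\eps/(2+y)$ with $0<\eps\le1$. Since $\|V\|_\infty\ls Y$, we obtain
\[
\|\na u\|_\infty\le C\eps+C_\eps h\ln(2+y).
\]
For small $\eps$, the damping in \eqref{y} absorbs the first term, and so
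\[
\frac d{dt}\ln(2+y)\le Ch\ln(2+y).
\]
As $y(0)\ls\|a_0\|_{H^2}$, Gronwall's inequality bounds $y$ uniformly in time. Morrey's inequality $[\rho]_{1/2}\ls\|\na a\|_6$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} W. Allegretto and Y. X. Huang, \emph{A Picone's identity for the $p$-Laplacian and applications}, Nonlinear Anal. 32 (1998), 819--830.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. 94 (1984), 61--66.

\bibitem{DWXZ} M. Dai, Z. Wu, S. Xu and Y. Zhang, \emph{The 3D full compressible Navier--Stokes equations with vacuum: Nishida--Smoller type large solutions and long-time behavior}, arXiv:2612.30874.

\bibitem{FWZ} E. Feireisl, H. Wen and C. Zhu, \emph{On Nash's conjecture for models of viscous, compressible, and heat conducting fluids}, Preprint 6-2022, Institute of Mathematics of the Czech Academy of Sciences, 2022.

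\bibitem{GWY} J. Gao, Z. Wei and Z. Yao, \emph{Decay of strong solution for the compressible Navier--Stokes equations with large initial data}, arXiv:2007.13450.

\bibitem{HHW1} L. He, J. Huang and C. Wang, \emph{Global stability of large solutions to the 3D compressible Navier--Stokes equations}, Arch. Ration. Mech. Anal. 234 (2019), 1167--1222.

\bibitem{HHW2} L. He, J. Huang and C. Wang, \emph{Stability of large solutions for full compressible Navier--Stokes equations in the whole spaces}, arXiv:2001.00834.

\bibitem{Hoff1} D. Hoff, \emph{Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations 120 (1995), 215--254.

\bibitem{Hoff2} D. Hoff, \emph{Discontinuous solutions of the Navier--Stokes equations for multidimensional flows of heat-conducting fluids}, Arch. Ration. Mech. Anal. 139 (1997), 303--354.

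\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, \emph{Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas}, J. Appl. Math. Mech. 41 (1977), 273--282.

\bibitem{MN1} A. Matsumura and T. Nishida, \emph{The initial value problem for the equations of motion of compressible viscous and heat-conductive fluids}, Proc. Japan Acad. Ser. A 55 (1979), 337--342.

\bibitem{MN2} A. Matsumura and T. Nishida, \emph{The initial value problem for the equations of motion of viscous and heat-conductive gases}, J. Math. Kyoto Univ. 20 (1980), 67--104.

\bibitem{Sch} M. E. Schonbek, \emph{$L^2$ decay for weak solutions of the Navier--Stokes equations}, Arch. Ration. Mech. Anal. 88 (1985), 209--222.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

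\bibitem{SWZ} Y. Sun, C. Wang and Z. Zhang, \emph{A Beale--Kato--Majda criterion for three dimensional compressible viscous heat-conductive flows}, Arch. Ration. Mech. Anal. 201 (2011), 727--742.

\bibitem{WZ} H. Wen and C. Zhu, \emph{Blow-up criterions of strong solutions to 3D compressible Navier--Stokes equations with vacuum}, Adv. Math. 248 (2013), 534--572.

\bibitem{Wie} M. Wiegner, \emph{Decay results for weak solutions of the Navier--Stokes equations on $\R^n$}, J. London Math. Soc. (2) 35 (1987), 303--313.

\bibitem{WYZ} G. Wu, L. Yao and Y. Zhang, \emph{Global stability and non-vanishing vacuum states of 3D compressible Navier--Stokes equations}, arXiv:2111.07028.

\bibitem{ZZ} Z. Zhang and R. Zi, \emph{Convergence to equilibrium for the solution of the full compressible Navier--Stokes equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 457--488.

\end{thebibliography}

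\end{document}
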